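# Homophily-adjusted social influence models on changing networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pham and Sewell (2024) derived a cross-sectional model of social influence under latent homophily as the limit of a longitudinal process. Their theorem requires a network that has stopped changing and time-specific noise that dies out. We determine how far both requirements can be relaxed. For a fixed set of actors and generic covariates, we give necessary and sufficient conditions: it is the two-step structure of the network that must settle, while individual ties may change forever. For a latent space network with $n$ actors and degrees of order $d\ge C\log n$, suppose that a fraction $\kappa$ of the ties is redrawn at each step and that a share $\tau$ of the error variance is time-specific. We show that the total variation error of the cross-sectional model has order $\min\{1,\kappa\sqrt n/d+\tau\sqrt{n/d}\}$, up to an additive $n^{-1/2}$. In particular, no network stability is needed when $d\gg\sqrt n$. The logarithmic degree condition cannot be weakened to $d=o(\log n)$.

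## 1. Introduction

Connected individuals may resemble each other because one influences the other, or because similar people form ties. These two mechanisms, social influence and homophily, are generally confounded in observational data (Shalizi and Thomas, 2011). With a single cross-section, the usual tool is the network autocorrelation model (NAM) of Ord (1975) and Doreian (1989). Pham and Sewell (2024) added latent homophilic features to the NAM and justified it as the limiting distribution of a stochastic influence process. Their justification rests on a frozen network and vanishing time-specific noise. They regard the first assumption as indispensable for cross-sectional inference, and they leave the relaxation of these assumptions open.

The closest work on this question is Butts (2023), who studied the deterministic process on a slowly changing network. He obtained a first-order correction to the equilibrium involving the matrix $A_t(A_{t-1}-A_t)$, and examined it by simulation. Proskurnikov et al. (2017) gave stability conditions for the related Friedkin–Johnsen model on time-varying networks. Persistent noise and changing ties are accommodated by network autoregressions (Zhu et al., 2017; Zhang et al., 2026), but these use longitudinal data. Within the static model, Lewbel et al. (2024) and Hayes and Levin (2026) studied when two-stage least squares tolerates a mismeasured or smoothed network. To our knowledge, neither necessary conditions nor a sharp error bound for the cross-sectional distribution have been available.

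In this paper, we provide both. We first show that the matrix in Butts's approximation gives the exact criterion for a fixed set of actors, and that the noise condition of Pham and Sewell is then necessary as well as sufficient. We next turn to large networks, in which some ties change at every step, and obtain matching upper and lower bounds on the error of the model. The main difficulty is that the past networks are unobserved, so that the outcome follows a high-dimensional Gaussian mixture. Conditioning on the past networks gives a turnover term of order $\sqrt{\kappa n}/d$, whereas the true order is $\kappa\sqrt n/d$.

Section 2 reviews the NAM and the existing limit theorem. Section 3 states our assumptions and results. Section 4 discusses their scope. The proofs are in the Appendix.

## 2. Network Autocorrelation Models

Let $A$ be the row-normalized adjacency matrix of a network on $n$ actors, with a zero row for any actor who names no one. Let $X$ contain the observed covariates and $U$ the latent features, and put $\mu=U\gamma+X\beta$. We condition on $(U,X)$ unless stated otherwise. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm.

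The homophily-adjusted network effects model is

$$
y\mid A\sim\mathcal N\big((I-\rho A)^{-1}\mu,\ \sigma^2(I-\rho A)^{-1}(I-\rho A')^{-1}\big).\tag{1}
$$

Equivalently, the residual $r=(I-\rho A)y-\mu$ is $\mathcal N(0,\sigma^2I)$ and independent of $A$. The longitudinal process behind it is

$$
y_t=\mu+\rho A_ty_{t-1}+\sigma_{\alpha,t}\alpha+\sigma_{\epsilon,t}\epsilon_t,\tag{2}
$$

where $\alpha,\epsilon_1,\epsilon_2,\ldots$ are independent $\mathcal N(0,I)$ vectors. Theorem 1 of Pham and Sewell (2024) states that $y_t$ converges in distribution to (1) if $A_t=A$ for all $t$, $\|\rho A\|<1$, $y_0$ is bounded, $\sigma_{\alpha,t}\to\sigma$ and $\sigma_{\epsilon,t}\to0$.

The network disturbances model is the case $\mu=0$ of (1) and (2), applied to the outcome minus $U\gamma+X\beta$.

## 3. Homophily-adjusted NAMs on changing networks

### 3.1 Model assumptions

#### Network dynamics

We allow the network to be random and to change at every step. In place of the spectral norm condition, we ask that the past be forgotten.

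**Assumption 1.** The $A_t$ take values in a finite set $\mathcal A$ of nonzero, nonnegative matrices with zero diagonal. For some $C$ and $\lambda<1$, every product of $k$ matrices from $\rho\mathcal A$ has norm at most $C\lambda^k$.

For row-normalized networks, the product bound holds for all $|\rho|<1$. By contrast, $\|\rho A\|<1$ forces $|\rho|<(n-1)^{-1/2}$ when everyone else names only one central actor. For a single network, the product bound is the classical condition that $\rho A$ have spectral radius below one. That condition is necessary if the limit is to be the same from every starting value.

#### Homophily

Tie formation may depend on $U$ and $X$ in any way, but not on the errors.

**Assumption 2.** Given $(U,X)$, the network process is independent of $\alpha$ and the $\epsilon_t$, and its law does not depend on $(\beta,\gamma)$.

Call a vector $x$ *generic* if $A(\tilde A-A)(I-\rho\tilde A)^{-1}x\ne0$ whenever $A,\tilde A\in\mathcal A$ and $A\tilde A\ne A^2$. The other vectors lie in finitely many proper subspaces. Thus a column of $U$ or $X$ that has a density is almost surely generic. For a single network, every vector is generic.

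#### Stochasticity

The scales $\sigma_{\alpha,t}$ and $\sigma_{\epsilon,t}$ are arbitrary nonnegative sequences, and $y_0$ is an arbitrary random vector.

### 3.2 Exact conditions for a fixed set of actors

Write $M_t=(I-\rho A_t)^{-1}$ and $r_t=(I-\rho A_t)y_t-\mu$. Under Assumption 2, the vector $M_t(\mu+\sigma\alpha)$ follows (1) exactly, given $A_t$.

**Theorem 1.** *Let $\rho\neq0$ and $\sigma>0$. Suppose that Assumptions 1 and 2 hold and that the column space of $[U\ X]$ contains a generic vector. Then the following are equivalent.*

1. *$\Pr(A_tA_{t-1}\ne A_t^2)\to0$, $\sigma_{\alpha,t}\to\sigma$ and $\sigma_{\epsilon,t}\to0$.*
2. *For every $(\beta,\gamma)$, $y_t-M_t(\mu+\sigma\alpha)\to0$ in probability.*
3. *For every $(\beta,\gamma)$, $r_t$ converges in distribution to $\mathcal N(0,\sigma^2I)$.*

*That statement 1 implies statement 2 requires only the finiteness of $\mathcal A$ and the product bound.*

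The last sentence contains the theorem of Pham and Sewell. The network condition in statement 1 concerns the friends of an actor's current friends, whose weights must agree with those one step earlier. For example, actors whom nobody names may choose new friends at every step, forever.

Genericity cannot be dropped. Let $\Pi$ be the cyclic shift on eight actors, let $A_t$ alternate between $\Pi$ and $\Pi^5$, and take $|\rho|<1$, $\sigma_{\alpha,t}=\sigma$ and $\sigma_{\epsilon,t}=0$. Then $A_tA_{t-1}=\Pi^6\ne\Pi^2=A_t^2$. Iterating (2) gives

$$
(I-\rho A_t)y_t\to(I-\rho^2\Pi^2)(I-\rho^2\Pi^6)^{-1}(\mu+\sigma\alpha).
$$

Since $\Pi^6=(\Pi^2)'$, the matrix on the right is orthogonal, and it fixes constant vectors. Hence (1) is the limit for every constant $\mu$, although no tie survives a single step. In particular, statement 1 is sufficient but not necessary for the disturbances model.

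### 3.3 Large networks

In a large network, the practical question is how much change the model can tolerate. We give each dyad a stationary Markov chain, as in Clementi et al. (2010). The tie probabilities $p_{ij}=p_{ij}(U,X)$ may come from any latent space model satisfying the bounds below. The network may be directed or undirected, and $p_{ii}=0$.

**Assumption 3.** The matrix $A_t$ is the row normalization of a binary matrix $W_t$ whose dyads are independent stationary Markov chains. At each step, $W_{t,ij}$ is redrawn from $\mathrm{Bernoulli}(p_{ij})$ with probability $\kappa\in[0,1]$, and is otherwise kept. The scales converge to $\sigma_\alpha$ and $\sigma_\epsilon$, with $\sigma^2=\sigma_\alpha^2+\sigma_\epsilon^2>0$. For some $L\ge1$ and all $i,j$,

$$
p_{ij}\le Ld/n,\qquad \sum_jp_{ij}(1-p_{ij})\ge d/L,\qquad |\mu_i|\le L\sigma .
$$

Under Assumptions 2 and 3 with $|\rho|<1$, the pair $(W_t,y_t)$ converges in distribution. Let $\Delta$ be the total variation distance between this limit and the law in which $W$ has the same distribution and $y$ follows (1). Put

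$$
\tau=\frac{\sigma_\epsilon^2}{\sigma^2},\qquad \theta=\frac{\kappa\sqrt n}{d}+\tau\sqrt{\frac nd}.
$$

**Theorem 2.** *Let $0<|\rho|<1$, and suppose that Assumptions 2 and 3 hold. There is a constant $C$, depending only on $\rho$ and $L$, such that for $d\ge C\log n$,*

$$
C^{-1}\min\{1,\theta\}-n^{-1/2}\ \le\ \Delta\ \le\ C\theta+n^{-1/2}.
$$

*If $\theta\ge1$, then also $\Delta\ge1-C(\theta^{-1}+d^{-1/2})$. Hence, as $n\to\infty$, $\Delta\to0$ if and only if $\theta\to0$, and $\Delta\to1$ if $\theta\to\infty$.*

Theorem 2 needs no genericity, so it covers the disturbances model too. Pham and Sewell's setting is $\kappa=\tau=0$. The expected number of ties changed per step is of order $\kappa nd$, so the model tolerates $o(d^2\sqrt n)$ changes per step, and no more. If $d\gg\sqrt n$, the whole network may be redrawn at every step. Time-specific noise is harder to ignore, since it requires $\tau=o(\sqrt{d/n})$.

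Below logarithmic degree, the threshold is different.

**Theorem 3.** *Fix $0<|\rho|<1$, $L$ and $\eta>0$. Suppose that Assumptions 2 and 3 hold for a directed network with $\tau=0$ and $1\le d=o(\log n)$. Then $\Delta\to0$ if $\kappa\le n^{-1-\eta}$, and $\Delta\to1$ if $\kappa\ge n^{-1+\eta}$.*

For directed networks, the tolerable turnover therefore rises from $n^{-1+o(1)}$ to $n^{-1/2+o(1)}$ as the degree crosses the order $\log n$. In the sparser regime, a few large residuals reveal the turnover, much as in the detection of sparse heteroscedastic mixtures (Cai et al., 2011).

### 3.4 Integrating out latent homophily

Suppose that $U$ is random and that the conditions of Theorem 2 hold almost surely, with the same $d$, $\kappa$ and $L$. Integrating out $U$ cannot increase total variation distance. The law of the observed data $(W,X,y)$ is therefore within $C\theta+n^{-1/2}$ of its law under the static model with $U$ integrated out. The level and power of every test, and the coverage of every interval, differ between the two laws by at most this amount. This applies in particular to the credible intervals of Pham and Sewell.

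## 4. Discussion

Network stability is not required for the homophily-adjusted NAM. For a fixed set of actors it can be replaced by an exact two-step condition. In large networks it can be replaced by a sharp bound on turnover, which disappears once the degree is of larger order than $\sqrt n$.

Several limitations remain. Our distributional conclusions exclude selection on the outcome errors, and Theorems 2 and 3 assume independent dyads. Theorem 3 locates its threshold only up to a factor $n^{o(1)}$. We have not settled sparse undirected networks, or degrees that are a small multiple of $\log n$. The lower bounds concern the entire distribution at the true parameters, so a particular estimator of $\rho$ may tolerate more turnover. Finally, our results do not assess the matrix normal approximation used to fit the model.

## Appendix

### A1. Proof of Theorem 1

Write $a_t=\sigma_{\alpha,t}$, $s_t=\sigma_{\epsilon,t}$ and $\Phi_{t,k}=\rho^kA_t\cdots A_{t-k+1}$, with $\Phi_{t,0}=I$. Then

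$$
y_t=\sum_{k=0}^{t-1}\Phi_{t,k}(\mu+a_{t-k}\alpha+s_{t-k}\epsilon_{t-k})+\Phi_{t,t}y_0.\tag{3}
$$

The last term tends to zero. If the scales are bounded, the terms of the sum with $k>K$ have total expected norm $O(\lambda^K)$, uniformly in $t$.

If $A_uA_{u-1}=A_u^2$ for $t-K<u\le t$, induction gives $\Phi_{t,k}=(\rho A_t)^k$ for $k\le K$. Letting $t\to\infty$ and then $K\to\infty$ shows that statement 1 implies statement 2. Statement 2 clearly implies statement 3. We now assume statement 3.

**Passing to a limit.** The $y_t$ are tight, so by (2) the scales are bounded. Every sequence of times tending to infinity has a subsequence along which the shifted scales converge pointwise and the shifted network process converges in law. Keep the same notation for the limits, now indexed by $t\in\mathbb Z$, and define $y_t$ by the infinite version of the sum in (3). By the tail bound and Assumption 2, $r_t\sim\mathcal N(0,\sigma^2I)$ for all $t$ and all $(\beta,\gamma)$. It suffices to show that in every such limit, $A_tA_{t-1}=A_t^2$ almost surely, $a_t=\sigma$ and $s_t=0$. We rescale so that $\sigma=1$.

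**The network condition.** Given the networks, $r_t\sim\mathcal N(m_t,\Sigma_t)$, where $\Sigma_t$ does not depend on $\mu$. Take $\mu=0$, so that $m_t=0$. For a unit vector $v$, the second and fourth moments of $v'r_t$ give $\mathbb E\,v'\Sigma_tv=\mathbb E(v'\Sigma_tv)^2=1$. Thus $\Sigma_t=I$ almost surely.

Now take $\mu$ generic. The identity $\mathbb E\|r_t\|^2=n$ forces $m_t=0$, so the conditional mean of $y_t$ is $M_t\mu$. By (2), $M_t\mu=\mu+\rho A_tM_{t-1}\mu$. Since also $M_t=I+\rho A_tM_t$,

$$
0=A_t(M_{t-1}-M_t)\mu=\rho M_tA_t(A_{t-1}-A_t)M_{t-1}\mu .
$$

Genericity gives $A_tA_{t-1}=A_t^2$.

**Equations for the scales.** Fix a realization with these properties for all $t$, and put $B_t=\rho A_t$. The coefficient of $\alpha$ in $y_t$ is $F_t=\sum_{k\ge0}a_{t-k}B_t^k$. The covariance of $y_t$ is $M_tM_t'$, so $F_tF_t'\preceq M_tM_t'$. Taking covariances in (2) and using $B_tM_{t-1}=M_t-I$ gives

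$$
\sum_{k\ge1}(a_ta_{t-k}-1)\big(B_t^k+(B_t')^k\big)=(1-a_t^2-s_t^2)I.\tag{4}
$$

We claim that there are a real eigenvalue $b$ of $B_t$ and a real rational function $w(z)=\sum_{k\ge1}w_kz^k$ such that

$$
a_t\sum_{k\ge1}w_ka_{t-k}=1,\qquad \sum_{k\ge0}b^k(1-a_{t-k})\ge0.\tag{5}
$$

Here $b$ and $w$ depend only on the spectrum of $B_t$. The function $w$ is analytic on the closed unit disc and nonnegative on $[0,1]$, with $w(1)=1$. The inequality in (5) holds for any real eigenvalue, by evaluating $F_tF_t'\preceq M_tM_t'$ at a left eigenvector. For the equality there are two cases.

If $A_t$ is nilpotent, its graph is acyclic and has an arc $(i,j)$ with no longer path from $i$ to $j$. Entry $(i,j)$ of (4) gives $a_ta_{t-1}=1$, so we take $b=0$ and $w(z)=z$.

Otherwise, let $b$ be $\rho$ times the Perron root of $A_t$. As the trace is zero, $B_t$ has another eigenvalue $c\ne b$ with $|c|\le|b|$. Evaluate the Hermitian form (4) at unit eigenvectors for $b$ and $c$, and subtract. This gives $\sum_k(a_ta_{t-k}-1)(b^k-\operatorname{Re}c^k)=0$. For $0<z\le1$, the function

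$$
\omega(z)=\sum_{k\ge1}(b^k-\operatorname{Re}c^k)z^k=(1-bz)^{-1}-\operatorname{Re}(1-cz)^{-1}
$$

has the sign of $b$. Indeed, $u\mapsto(1-uz)^{-1}$ maps the disc $|u|\le|b|$ to a disc whose rightmost point (if $b>0$) or leftmost point (if $b<0$) is the image of $b$. Taking $w=\omega/\omega(1)$ proves the claim.

**Solving the equations.** Since $A_tA_{t-1}=A_t^2$, every nonzero eigenvalue of $A_t$ is one of $A_{t-1}$, with the same left eigenvector. Also $A_{t-1}=A_t$ if $A_t$ is invertible. Hence the spectrum, as a set, is constant for $t\le t_0$, for some $t_0$, and we may use the same $b$ and $w$ for all these $t$.

Let $\mathsf L$ be the lag operator on bounded sequences indexed by $t\le t_0$. From (5) and $1/a_t\ge2-a_t$, we obtain

$$
(1+w(\mathsf L))(1-a)\le0,\qquad \xi:=(1-b\mathsf L)^{-1}(1-a)\ge0 .
$$

Write $(1+w(z))(1-bz)=p(z)/q(z)$, where $q$ has no zero in the closed unit disc and both polynomials are positive on $[0,R]$ for some $R>1$. By Bernstein's theorem (see Powers and Reznick, 2000), a polynomial positive on $[0,R]$ is a nonnegative combination of the polynomials $(z/R)^j(1-z/R)^{N-j}$, $0\le j\le N$, for all large $N$. Therefore $q(z)(1-z/R)^{-N}$ and $p(z)(1-z/R)^{-N}$ have nonnegative, summable coefficients.

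Applying the first of these series to $(p/q)(\mathsf L)\xi\le0$ gives $p(\mathsf L)(1-\mathsf L/R)^{-N}\xi\le0$. All terms on the left are nonnegative and $p(0)>0$, so $\xi=0$. Thus $a_t=1$ for $t\le t_0$. The equality in (5) extends this to all $t$ by induction, and (4) gives $s_t=0$. ∎

### A2. Proof of Theorem 2

Take $\sigma=1$. The constants $c,C$ depend only on $\rho$ and $L$, and $d\ge C_0\log n$ with $C_0$ as large as needed. Since $d\le Ln$, both $d$ and $n$ are large, and $d^{-1/2}\le C\sqrt n/d$.

Extend the stationary network process to $t\in\mathbb Z$, and put $\Phi_k=\rho^kA_0\cdots A_{-k+1}$. Always $\|\Phi_k\|_F\le\sqrt n|\rho|^k$. By (3), the limit of $(W_t,y_t)$ is $(W_0,y)$, where

$$
y=F(\mu+\sigma_\alpha\alpha)+\sigma_\epsilon\sum_{k\ge0}\Phi_k\epsilon_{-k},\qquad F=\sum_{k\ge0}\Phi_k .
$$

This is the usual stationary solution of a random linear recursion (Brandt, 1986). Let $F_k$ be the value of $F$ when all networks before time $-k$ are replaced by $W_{-k}$. Then

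$$
F_0=M_0,\qquad F_{k+1}-F_k=\Phi_{k+1}(M_{-k-1}-M_{-k}).\tag{6}
$$

#### Good networks

Let $P=(p_{ij})$, $\bar D=\operatorname{diag}(P\mathbf 1)$, $\bar A=\bar D^{-1}P$ and $\bar M=(I-\rho\bar A)^{-1}$. All positive powers of $\bar A$ are stochastic with entries at most $L^2/n$, so $\|\bar A^k\|_F\le L$ for $k\ge1$. For a network $W$, define

$$
\Xi=\bar D^{-1}(W-P),\qquad \zeta=\Xi\mathbf 1,\qquad S=I+\operatorname{diag}(\zeta).
$$

Call $W$ *good* if $\|\Xi\|\le Cd^{-1/2}$, $1/2\le S_{ii}\le2$ for all $i$, and all in-degrees are at most $2Ld$.

We use Theorem 5.2 of Lei and Rinaldo (2015). It states that an undirected graph with independent edges and $n\max p_{ij}\le d$, where $d\ge\log n$, satisfies $\|W-P\|\le C_q\sqrt d$ with probability at least $1-n^{-q}$, for every $q>0$. For a directed network we apply it to the bipartite graph joining senders to receivers. Together with Chernoff's bound, it shows that $W_0$ is good with probability at least $1-n^{-50}$.

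Each estimate below involves the goodness of at most $n+2$ networks, each distributed as $W_0$. Every function of the networks that we average is at most $Cn^{20}$. Bad networks therefore contribute $O(n^{-5})$, as do the terms of our series with $k\ge n$. We omit these negligible contributions, and expectations below are restricted to good networks where necessary.

For good $W$, we have $SA=\bar A+\Xi$, and so

$$
A-\bar A=S^{-1}\big(\Xi-\operatorname{diag}(\zeta)\bar A\big)=\Xi-\operatorname{diag}(\zeta)A.\tag{7}
$$

Here $\|\zeta\|\le C\sqrt{n/d}$, the rows of $\bar A$ have norm at most $Ln^{-1/2}$, and those of $A$ have norm at most $Cd^{-1/2}$. Thus, for good $W$ and $\tilde W$,

$$
\begin{gathered}
\|A-\bar A\|\le Cd^{-1/2},\qquad \|A-\bar A-\Xi\|_F\le C\sqrt n/d,\\
\|A\|_F+\|\Xi\|_F\le C\sqrt{n/d},\qquad \|A\tilde A\|_F\le C(1+\sqrt n/d).
\end{gathered}\tag{8}
$$

Put $\lambda=(1+|\rho|)/2$. Expanding a product of $k$ good matrices around $\bar A$ gives

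$$
|\rho|^k\|A^{(1)}\cdots A^{(k)}-\bar A^k\|\le L|\rho|^k\{(1+Cd^{-1/2})^k-1\}\le C\lambda^kd^{-1/2}.\tag{9}
$$

Consequently, $M=(I-\rho A)^{-1}$ and every $F_k$ built from good networks lie within $Cd^{-1/2}$ of $\bar M$. They and their inverses have bounded norm.

#### The effect of one tie

Index dyads by $e$. Given $W$, let $\tilde W$ be obtained by redrawing each dyad with probability $u\in[0,\kappa]$, and write $\mathbb E_u$ for this conditional expectation. A tilde marks quantities computed from $\tilde W$. By reversibility, $u=\kappa$ describes the step from $W_{-k}$ to $W_{-k-1}$, given $W_0,\ldots,W_{-k}$.

Let $\partial_ef$ be the value of $f$ with tie $e$ present minus its value with that tie absent. We use three standard facts:

$$
\frac{\mathrm d}{\mathrm du}\mathbb E_uf(\tilde W)=\mathbb E_u\sum_e(p_e-W_e)\partial_ef(\tilde W),\tag{10}
$$

$$
\operatorname{Var}_uf(\tilde W)\le u\sum_e|p_e-W_e|\,\mathbb E_u|\partial_ef(\tilde W)|^2,\tag{11}
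$$

$$
\mathbb E|f(\tilde W)-f(W)|^2\le2u\sum_ep_e\,\mathbb E|\partial_ef(W)|^2.\tag{12}
$$

The first is the Margulis–Russo formula, and the second is the Efron–Stein inequality (see Boucheron et al., 2013). For the third, expand $f$ in products of the centered variables $W_e-p_e$. Redrawing multiplies the conditional mean of a product of degree $j$ by $(1-u)^j\ge1-ju$.

Let $J_e$ be the $n\times2$ matrix of coordinate vectors of the endpoints of $e$. For good $W$,

$$
\sum_e\big(p_e+|p_e-W_e|\big)J_eJ_e'\preceq CdI.\tag{13}
$$

**Lemma 1.** *Let $W$ and $\tilde W$ be good, and put $K_e=[J_e,\ \tilde A'J_e]$. Then*

$$
\partial_e\tilde M=\tilde MJ_e\Lambda_eK_e'\tilde M,\qquad \|\Lambda_e\|\le C/d.
$$

*Moreover, $\Gamma=\sum_e(p_e-W_e)\partial_e\tilde M$ satisfies*

$$
\|\Gamma+\rho\Xi\|_F+\|A\Gamma\|_F\le C\sqrt n/d,\qquad \mathbb E\|A\Gamma\mu\|\le C\sqrt n/d .
$$

*Proof.* Let $\tilde D=\operatorname{diag}(\tilde W\mathbf 1)$, and let $\iota_j$ be the $j$th coordinate vector. Adding or deleting the arc $(i,j)$ changes row $i$ of $\tilde A$ by $\pm(\iota_j'-\tilde A_{i\cdot})/(\tilde D_{ii}\pm1)$. If $E_e$ is the adjacency matrix of the single tie $e$, it follows that

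$$
\partial_e\tilde A=\tilde D^{-1}\big(E_e-\operatorname{diag}(E_e\mathbf 1)\tilde A\big)+J_e\,O(d^{-2})\,K_e'.
$$

The first term has the form $J_e\,O(d^{-1})\,K_e'$. Since $K_e'\tilde MJ_e$ is bounded, the resolvent expansion gives

$$
\partial_e\tilde M=\rho\tilde M\{\partial_e\tilde A+J_e\,O(d^{-2})\,K_e'\}\tilde M .
$$

This proves the first assertion. Summing over $e$, and bounding the remainders by (13) and the Cauchy–Schwarz inequality, we find

$$
\Gamma=-\rho\tilde M\tilde S^{-1}\big(\Xi-\operatorname{diag}(\zeta)\tilde A\big)\tilde M+R,\qquad\|R\|\le C/d.\tag{14}
$$

Writing $\tilde A=\bar A+(\tilde A-\bar A)$ shows that $\|\Gamma\|\le Cd^{-1/2}$. Hence

$$
\|A\Gamma\|_F\le\big(\|A-\bar A\|_F+\|\bar A\|_F\big)\|\Gamma\|\le C\sqrt n/d .
$$

Each of $\operatorname{diag}(\zeta)\tilde A$, $(\tilde S^{-1}-I)\Xi$, $\tilde A\Xi$ and $\Xi\tilde A$ has Frobenius norm at most $C\sqrt n/d$. With $\tilde M=I+\rho\tilde M\tilde A=I+\rho\tilde A\tilde M$, this gives the bound on $\Gamma+\rho\Xi$.

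In $A\Gamma\mu$, we may replace $A$ by $\bar A$, replace both factors $\tilde M$ in (14) by $\bar M$, and drop $R$, at a total cost of $C\sqrt n/d$. The vector $\nu=\bar M\mu$ has bounded entries. Put $w=\Xi\nu-\operatorname{diag}(\zeta)\bar A\nu$, and define $\tilde w$ likewise. By (7), $(\tilde A-\bar A)\nu=\tilde S^{-1}\tilde w$. So coordinate $i$ of $\tilde S^{-1}(\Xi-\operatorname{diag}(\zeta)\tilde A)\nu$ differs from $w_i$ by at most $C(|\tilde\zeta_iw_i|+|\zeta_i\tilde w_i|)$.

Each of these four factors is a sum of independent centered terms and has fourth moment at most $Cd^{-2}$. The difference therefore has expected norm at most $C\sqrt n/d$. Finally, $w=\sum_e(W_e-p_e)J_ex_e$ for deterministic vectors with $\|x_e\|\le C/d$. Thus

$$
\mathbb E\|\bar A\bar Mw\|^2\le Cd^{-2}\sum_ep_e\|\bar A\bar MJ_e\|_F^2\le C/d,
$$

which completes the proof. ∎

The next lemma shows that the likelihood ratios of many small perturbations add up almost linearly.

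**Lemma 2.** *Let $z\sim\mathcal N(\mu,I)$ and $T_e=Z_e\Theta_eZ_e'$, where $Z_e$ is $n\times6$, $\|Z_e\|\le1$, $\|\Theta_e\|\le\delta$ and $\|\Theta_eZ_e'\mu\|\le\delta$. Suppose that $\delta$ is below a small absolute constant. Let $\ell_e$ be the density of $(I+T_e)z$ with respect to the law of $z$. For real $c_e$ and $T=\sum_ec_eT_e$,*

$$
\Big\|\sum_ec_e(\ell_e-1)\Big\|_{L^2}\le\|T\mu\|+2\|T\|_F+C\delta^2\Big\|\sum_e|c_e|Z_eZ_e'\Big\|_F .
$$

*Proof.* Let $\xi$ be a standard complex Gaussian vector. The Segal–Bargmann transform $f\mapsto\mathbb E_z[f(z)\exp\{\xi'(z-\mu)-\xi'\xi/2\}]$ is an isometry for the two $L^2$ norms, since it sends Hermite polynomials to monomials (see Janson, 1997). It maps $\ell_e-1$ to

$$
\exp\big(\xi'T_e\mu+\xi'T_e\xi+\tfrac12\xi'T_eT_e'\xi\big)-1=\xi'T_e\mu+\xi'T_e\xi+\psi_e(Z_e'\xi).
$$

The first two terms, summed with weights $c_e$, have norm at most $\|T\mu\|+2\|T\|_F$.

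The function $\psi_e$ is entire on $\mathbb C^6$, has no terms of degree below two, and satisfies $|\psi_e(x)|\le C\delta^2(1+\|x\|^4)\exp(C\delta\|x\|^2)$. Let $\psi_{e,k}$ be the symmetric tensor of its terms of degree $k$. Its squared Gaussian norm is then $\sum_kk!\|\psi_{e,k}\|^2\le C\delta^4$. Different degrees are orthogonal, so

$$
\big|\langle\psi_e(Z_e'\xi),\psi_f(Z_f'\xi)\rangle\big|\le\sum_{k\ge2}k!\,\|\psi_{e,k}\|\,\|\psi_{f,k}\|\,\|Z_e'Z_f\|^k\le C\delta^4\|Z_e'Z_f\|_F^2 .
$$

The lemma follows because $\sum_{e,f}|c_ec_f|\,\|Z_e'Z_f\|_F^2=\|\sum_e|c_e|Z_eZ_e'\|_F^2$. ∎

#### The upper bound

Let $z\sim\mathcal N(\mu,I)$ be independent of the networks. Under (1), the data have the law of $(W_0,F_0z)$. We compare $(W_0,F_kz)$ with $(W_0,F_{k+1}z)$ for $k<n$.

Condition on $W_0,\ldots,W_{-k}$, set $W=W_{-k}$, and let $\tilde F=F_k+\Phi_{k+1}(\tilde M-M)$. By (6), $\tilde F$ equals $F_k$ at $u=0$ and is distributed as $F_{k+1}$ at $u=\kappa$. Flipping tie $e$ in $\tilde W$ replaces $\tilde F$ by $\tilde F(I+T_e)$, where

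$$
T_e=(1-2\tilde W_e)\,GJ_e\Lambda_eK_e'\tilde M,\qquad G=\tilde F^{-1}\Phi_{k+1}\tilde M .
$$

Put $c_e=(p_e-W_e)(1-2\tilde W_e)$. For a Borel set $\mathcal B$ depending on $W_0$, apply (10) to $f(\tilde W)=\Pr_z(\tilde Fz\in\mathcal B)$. We have

$$
\sum_e(p_e-W_e)\partial_ef=\mathbb E_z\Big[\mathbf 1\{\tilde Fz\in\mathcal B\}\sum_ec_e(\ell_e-1)\Big].\tag{15}
$$

By (9) and the entrywise bound on the powers of $\bar A$, $\|G\|\le C\lambda^k$ and $\|GJ_e\|\le C\lambda^kd^{-1/2}$. Also $K_e'\tilde M\mu$ is bounded, since $\tilde M$ has bounded absolute row sums. Lemma 2 therefore applies with

$$
Z_e=c\,\big[\lambda^{-k}\sqrt d\,GJ_e,\ \tilde M'K_e\big],\qquad\delta=C\lambda^kd^{-3/2},\qquad T=\rho\tilde F^{-1}\Phi_kA\Gamma .
$$

By (13), $\|\sum_e|c_e|Z_eZ_e'\|_F\le Cd^2\sqrt n$. Lemmas 1 and 2 now bound the expected absolute value of (15) by $C\lambda^k\sqrt n/d$. Integrating over $u$ and summing over $k$, the distance between the laws of $(W_0,F_0z)$ and $(W_0,F_nz)$ is at most $C\kappa\sqrt n/d$.

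It remains to include the noise. Given the networks, $y\sim\mathcal N(F\mu,(1-\tau)FF'+\tau Q)$, where $Q=\sum_k\Phi_k\Phi_k'$. The difference $F-F_n$ is negligible, and (8) and (9) give $\|Q-I\|_F+\|FF'-I\|_F\le C\sqrt{n/d}$. By Pinsker's inequality, whenever $\Sigma_2\succeq cI$,

$$
d_{\rm TV}\big(\mathcal N(m_1,\Sigma_1),\mathcal N(m_2,\Sigma_2)\big)\le C\big(\|m_1-m_2\|+\|\Sigma_1-\Sigma_2\|_F\big).\tag{16}
$$

Thus replacing $F_nz$ by $y$ costs at most $C\tau\sqrt{n/d}$. Restoring the negligible terms gives $\Delta\le C\theta+n^{-1/2}$.

#### The lower bound

We may assume that $\theta\ge n^{-1/2}$. Define

$$
B=\rho\tau\Xi_0+\rho^2(1-\tau)\kappa\Xi_0^2,\qquad H=(B+B')/\theta,\qquad V(r)=r'Hr-\operatorname{tr}H .
$$

For good $W_0$, we have $\|H\|\le Cn^{-1/2}$. The residual of $y$ is $r=g+h$, where $g=\sigma_\alpha\alpha+\sigma_\epsilon\epsilon_0$ and

$$
h=N(\mu+\sigma_\alpha\alpha)-\sigma_\epsilon\rho A_0\epsilon_0+\sigma_\epsilon(I-\rho A_0)\sum_{k\ge1}\Phi_k\epsilon_{-k},\qquad N=(I-\rho A_0)(F-M_0).
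$$

The pair $(W_0,g)$ has the law of the network and residual under (1), and $\mathbb EV(g)^2\le C$. We will show that

$$
V(r)=V(g)-m+\mathcal E,\qquad c\theta\le m\le C\theta,\qquad\mathbb E|\mathcal E|\le C\varepsilon,\tag{17}
$$

where $m$ is a constant and $\varepsilon=\theta d^{-1/2}+\sqrt\theta\,n^{-1/4}$. Note that $\kappa d^{-1/2}\le\sqrt{\kappa/d}\le\varepsilon$.

*Step 1: averaging over the errors.* For $\Psi\in\{I,\bar A\}$, Lemma 1 gives $\|\Psi\,\partial_eM\,[I,\mu]\|_F\le Cd^{-1}\|\Psi MJ_e\|_F$. By (12) and (13),

$$
\mathbb E\|\Psi(M_{-k-1}-M_{-k})[I,\mu]\|_F^2\le C\kappa\|\Psi\|_F^2/d .
$$

In (6), write $\Phi_{k+1}=\rho\Phi_k\{\bar A+(A_{-k}-\bar A)\}$ and sum over $k$. This gives $\mathbb E\|N[I,\mu]\|_F^2\le C\kappa n/d^2$, and hence

$$
\mathbb E\|h\|^2\le C(\kappa n/d^2+\tau n/d)\le C\theta\sqrt{n/d}.
$$

It follows that $\mathbb E|h'Hh|\le C\varepsilon$. Given the networks, $g$ and $h$ are jointly Gaussian, so the conditional variance of $g'Hh$ is at most $2\|H\|^2$ times the conditional mean of $\|h\|^2$. Therefore, with an error of expected absolute value at most $C\varepsilon$,

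$$
V(r)-V(g)\approx2(1-\tau)\operatorname{tr}(HN)-2\rho\tau\operatorname{tr}(HA_0).\tag{18}
$$

We use $\approx$ in this sense below.

*Step 2: the noise term.* By (8), $\tau\operatorname{tr}\{H(A_0-\bar A-\Xi_0)\}\approx0$. The variable $\operatorname{tr}\{(\Xi_0+\Xi_0')\bar A\}$ is centered with variance at most $C/(nd)$. Also $\|\Xi_0^2\|_F\le C\sqrt n/d$ and $\tau/\theta\le\sqrt{d/n}$. Hence $\mathbb E|\tau\operatorname{tr}(H\bar A)|\le C(\tau/n+\kappa d^{-1/2})$, and so

$$
\tau\operatorname{tr}(HA_0)\approx\tau\operatorname{tr}(H\Xi_0).
$$

*Step 3: the turnover term.* By (6),

$$
\operatorname{tr}(HN)=\sum_{k\ge0}\operatorname{tr}\{\Psi_k(M_{-k-1}-M_{-k})\},\qquad\Psi_k=H(I-\rho A_0)\Phi_{k+1}.
$$

Condition on $W_0,\ldots,W_{-k}$. By (10) and Lemma 1, the $k$th term has mean

$$
-\kappa\rho\operatorname{tr}(\Psi_k\Xi_{-k})+O\big(\kappa\|\Psi_k\|_F\sqrt n/d\big).
$$

By (11), (13) and Lemma 1, its variance is at most $C\kappa\|\Psi_k\|_F^2/d$. From (8) and (9), $\|\Psi_k\|_F\le C\lambda^kd^{-1/2}$ and

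$$
\|\Psi_0-\rho H\Xi_0\|_F+\sum_{k\ge1}\|\Psi_k\|_F\le C(n^{-1/2}+d^{-1}).
$$

Since $\|\Xi_{-k}\|_F\le C\sqrt{n/d}$, summing over $k$ gives $\operatorname{tr}(HN)\approx-\kappa\rho^2\operatorname{tr}(H\Xi_0^2)$. With (18) and Step 2, we conclude that

$$
V(r)-V(g)\approx-2\operatorname{tr}(HB)=-\theta\|H\|_F^2 .
$$

*Step 4: the size of the shift.* Put $m=\theta\,\mathbb E\|H\|_F^2$, so that $m\le C\theta$. Expand each off-diagonal entry of $B+B'$ in orthogonal products of the variables $W_e-p_e$. Coefficients of the same degree have the same sign, so nothing cancels. Writing $v_{ij}=p_{ij}(1-p_{ij})$,

$$
\mathbb E\|B+B'\|_F^2\ge\frac{c\tau^2}{d^2}\sum_{i,j}v_{ij}+\frac{c(1-\tau)^2\kappa^2}{d^4}\sum_{i\ne l}\sum_jv_{ij}v_{jl}\ge c\Big(\frac{\tau^2n}{d}+\frac{(1-\tau)^2\kappa^2n}{d^2}\Big)\ge c\theta^2 .
$$

Thus $m\ge c\theta$. Flipping one tie changes $H$ by a matrix of rank at most eight and norm at most $C(nd)^{-1/2}$. It therefore changes $\|H\|_F^2$ by at most $C/(n\sqrt d)$. The Efron–Stein inequality gives $\operatorname{Var}\|H\|_F^2\le C/n$, which proves (17).

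*Conclusion.* If $\theta\ge C_1n^{-1/2}$ for a large constant $C_1$, then $\mathbb E|\mathcal E|\le m/4$. Let $\varphi$ truncate its argument to $[-b,b]$, where $b=m+\{2\mathbb EV(g)^2\}^{1/2}$. As $\varphi$ is nondecreasing and 1-Lipschitz,

$$
2b\Delta\ge\mathbb E\varphi(V(g))-\mathbb E\varphi(V(r))\ge m\Pr(|V(g)|\le b-m)-\mathbb E|\mathcal E|\ge m/4 .
$$

Hence $\Delta\ge c\min\{1,\theta\}$. For smaller $\theta$, the stated lower bound is trivial once $C\ge C_1$.

Finally, for $\theta\ge1$ consider the event $\{V<-m/2\}$. The Chebyshev and Markov inequalities give

$$
\Delta\ge1-C\theta^{-2}-C\varepsilon/\theta\ge1-C(\theta^{-1}+d^{-1/2}).\qquad ∎
$$

### A3. Proof of Theorem 3

Take $\sigma=1$, and use $F$ and $N$ from Appendix A2. Suppose first that $\kappa\le n^{-1-\eta}$. The probability that any tie changed during the last $k=\lceil\log^2n\rceil$ steps is at most $2k\kappa Lnd\to0$. If none did, then $\|N\|_F\le Cn|\rho|^k$. Given the networks, $r\sim\mathcal N(N\mu,(I+N)(I+N)')$, so (16) gives $\Delta\to0$.

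Now suppose that $\kappa\ge n^{-1+\eta}$, and fix an integer $k>16/(\rho^4\eta)$. Call a tuple $(i,l,j_1,\ldots,j_k)$ of distinct actors *active* if all of the following hold:

- At time $0$, each of $j_1,\ldots,j_k$ names only $i$, and $i$ names no one.
- At time $-1$, actor $i$ names only $l$.
- At time $-2$, actor $l$ names no one.
- $\alpha_l\ge\sqrt{\eta\log n}$.

For an active tuple, the recursion gives $r_{j_s}=\alpha_{j_s}+\rho^2(\mu_l+\alpha_l)$ for $s=1,\ldots,k$.

The rows of the network evolve independently, so a tuple is active with probability at least

$$
c\,e^{-Cd}\,\kappa\,n^{-\eta/2-o(1)}\,p_{il}\prod_sp_{j_si},
$$

where the constants may depend on $k$. At least $n/(2L^2)$ actors $i$ have $\sum_jp_{ji}\ge d/(2L)$, and every actor has $\sum_lp_{il}\ge d/L$. Since $d=o(\log n)$, the number $Y$ of active tuples satisfies $\mathbb EY\ge n^{\eta/2-o(1)}$.

Tuples with no common actor are independent. Except with probability smaller than every power of $1/n$, all in- and out-degrees at times $0$ and $-1$ are at most $\log^2n$. In that case, each actor belongs to at most $(\log n)^{C}$ active tuples. Hence $\operatorname{Var}Y\le(\log n)^{C}\mathbb EY+o(1)$, and an active tuple exists with probability tending to one.

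Consider the event that some $k$ actors who name a common actor at time $0$ have residuals whose sum exceeds $2\sqrt{k\log n}$ in absolute value. Under (1), its probability is at most $2n(Ld)^kn^{-2}\to0$. The same bound holds with $\alpha$ in place of the residuals. Under the limiting law, therefore, with probability tending to one some active tuple has

$$
\sum_sr_{j_s}\ge k\rho^2\big(\sqrt{\eta\log n}-L\big)-2\sqrt{k\log n}>2\sqrt{k\log n}.
$$

Thus $\Delta\to1$. ∎
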